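\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\scal}[2]{\langle {#1} , {#2}\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Oblateness and inner balls for rotating liquid drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rotating drop is a liquid mass in rigid rotation, held together by surface tension. We prove that every rotating drop is oblate, with no assumption on its symmetry, genus, stability or angular velocity. More precisely, each ball centered on the equatorial plane and tangent to the free surface outside that plane is contained in the drop. The main tool is a convexity principle for graphs of prescribed mean curvature, which holds over arbitrary bounded open sets in every dimension.
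\end{abstract}

\maketitle

\section{Introduction}\label{Intro}
The rotating drop problem, which goes back to the experiments of Plateau, asks for the possible shapes of a weightless liquid mass that spins rigidly about a fixed axis and is kept together by surface tension. At rest the only such shape is the ball. Since the centrifugal force pushes the liquid away from the axis, one expects every rotating shape to be {\it oblate}, that is, thinner along the axis than in any other direction. The purpose of this paper is to prove that this is always the case.

Let us state the problem precisely. We write the points of $\R^3$ as $X=(x,z)$, with $x\in\R^2$, and we take the $z$-axis as the axis of rotation. A {\it rotating drop} is the bounded open set $E$ enclosed by a closed, connected, embedded $C^2$ surface whose principal curvatures satisfy
\begin{equation}\label{Drop}
\kappa_1+\kappa_2=\alpha|x|^2+\beta\quad\mbox{on }\partial E,\qquad \alpha>0,\ \beta\in\R.
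\end{equation}
Our sign convention gives positive curvatures to balls. If $\rho$ is the density, $\omega$ the angular velocity and $\sigma$ the surface tension, then $\alpha=\rho\omega^2/(2\sigma)$, while $\beta$ is the Lagrange multiplier of the volume constraint.

Problem \eqref{Drop} has many solutions. The axially symmetric ones that meet the axis are given by a quadrature, see Chandrasekhar \cite{Ch} and L\'opez \cite{Lo}, and there are also rings, see Gulliver \cite{Gu}. In \cite{BS}, Brown and Scriven computed branches of drops with two, three and four lobes. In \cite{Ka}, Kapouleas constructed by gluing a large variety of slowly rotating drops without axial symmetry. A classification is therefore not in sight, and it is natural to look for properties shared by all solutions. The basic one is due to Wente \cite{We}, who showed by the moving plane method that every rotating drop has a horizontal plane of symmetry, called the {\it equatorial plane}. As for the thickness, denote by $2h$ the width of $E$ in the direction of the axis and by $R$ the largest distance of $\overline E$ from the axis. In \cite{Lo}, L\'opez proved that
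\[
2h\le \frac{\alpha R^2+2\beta}{8\pi}\,\mathrm{area}(\partial E)\quad\mbox{if }\beta\ge0.
\]
For axially symmetric drops that meet the axis and have $\beta\geq0$, he also obtained comparisons with spheres, which give $h<R$. For the shapes that have been computed or observed, the shortest axis is always reported to be the axis of rotation, see for instance \cite{ABP}. We know of no proof of this rule for general solutions of \eqref{Drop}. The obstruction is that reflections in tilted planes do not preserve the equation, so that moving planes do not compare the vertical direction with the horizontal ones.

Our first result establishes oblateness in full generality.

\begin{theorem}\label{Main1}
Let $E$ be a rotating drop. Then:
\begin{itemize}
\item[(i)] the width of $E$ in every non-vertical direction is strictly larger than $2h$;
\item[(ii)] $h<\big(\tfrac{3}{4\pi}|E|\big)^{1/3}<R$;
\item[(iii)] among all lines through the center of mass, the axis of rotation is the only one about which the moment of inertia of $E$ is greatest;
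\item[(iv)] $\alpha h^3<16$.
\end{itemize}
\end{theorem}

The inequalities in (i) and (ii) cannot be improved by any constant factor, and they fail for $\alpha<0$, see Remark \ref{Sharp}. By (iv), the thickness of a drop is bounded in terms of $\alpha$ alone, whatever its volume. We do not claim that the constant $16$ is optimal.

Theorem \ref{Main1} is a consequence of a much more precise description of the shape. From now on the equatorial plane is $\Pi:=\{z=0\}$, and $\nu_z$ denotes the vertical component of the outer unit normal $\nu$.

\begin{theorem}\label{Main2}
Let $E$ be a rotating drop and let $X=(x,z)\in\partial E$ with $z>0$. Let $B_X$ be the open ball which is centered on $\Pi$ and tangent to $\partial E$ at $X$. Then
\[
\overline{B_X}\setminus\{(x,z),(x,-z)\}\subset E,
\]
and $E$ is the union of the balls $B_X$. Moreover, at the point $X$,
\begin{equation}\label{Curv}
\kappa_1,\kappa_2<\frac{\nu_z}{z},\qquad\mbox{and hence}\qquad(\alpha|x|^2+\beta)\,z<2\nu_z.
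\end{equation}
\end{theorem}

The property of being a union of balls centered on a hyperplane was studied, under the name of {\it inner ball condition}, by Gustafsson and Sakai \cite{GS1,GS2} for a different free boundary problem. They proved it for planar quadrature domains and gave several equivalent formulations in every dimension. The one we use says that a body $\{|z|<u(x)\}$ has this property when $|x|^2+u^2$ is convex. We obtain this convexity for a general class of mean curvature equations. Set
\[
\M u:=-\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}.
\]

\begin{theorem}\label{Main3}
Let $D\subset\R^n$ be a bounded open set, and let $F:\R^n\times[0,\infty)\to\R$ be convex, and nonincreasing in its last variable. Suppose that $u\in C^2(D)\cap C(\overline D)$ satisfies
\begin{equation}\label{P}
\left\{\begin{array}{rl}
\M u=F(x,u)&\mbox{in }D,\\
u>0&\mbox{in }D,\\
u=0&\mbox{on }\partial D,
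\end{array}\right.
\end{equation}
and extend $u$ by zero outside $D$. Then $|x|^2+u(x)^2$ is convex in $\R^n$.
\end{theorem}

Nothing is required of $D$ besides boundedness. This is essential for our purpose, since the equatorial section of a drop may be non-convex and may have holes. Theorem \ref{Main3} seems to be new even for constant $F$. In that case it refines the classical height estimate of Serrin \cite{Se} into a bound for each principal curvature, see Section \ref{Sec5}.

We now describe the proof. The convexity of $|x|^2+u^2$ means that, between any two of its points, the graph of $u$ lies below the semicircle orthogonal to $\Pi$ that joins them. If this fails, we slide the graph downwards until it lies below all these arcs and touches one of them. The two ends of this arc and the contact point then have a common tangent sphere, and this allows us to compare the mean curvatures at the three points. The argument is a concavity maximum principle in the spirit of Korevaar \cite{Ko} and of Alvarez, Lasry and Lions \cite{ALL}. Maximum principles for inscribed balls also underlie the non-collapsing estimate of Andrews \cite{An}. In contrast with the usual concavity theorems, no convexity of $D$ is needed here, because a truncation keeps the ends of the arc away from $\partial D$. The strict inequalities come from a computation of the kind used in the constant rank theorem of Caffarelli and Friedman \cite{CF}.

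\smallskip
The paper is organized as follows. Section \ref{Sec2} recalls Wente's theorem and collects some identities. Section \ref{Sec3} contains the three-point inequality and two further lemmas, and the theorems are proved in Section \ref{Sec4}. In Section \ref{Sec5} we derive sharp estimates for drops resting on a plane and comment on the hypotheses.

\section{Notation and background}\label{Sec2}

\noindent{\bf The equatorial plane.} By elliptic regularity, the boundary of a rotating drop is smooth. We use the following result, see also \cite[Section 1]{Lo}.

\begin{theorem}[Wente \cite{We}]\label{Wente}
A rotating drop is symmetric with respect to a horizontal plane, and every vertical line that meets the drop cuts it in a segment centered on that plane.
\end{theorem}

After a vertical translation this plane is $\Pi$. We need the following standard complement, whose proof we include for completeness.

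\begin{proposition}\label{Graph}
Let $E$ be a rotating drop. There exist a bounded open set $D\subset\R^2$ and a solution $u\in C^\infty(D)\cap C(\overline D)$ of \eqref{P}, with $F(x,z)=\alpha|x|^2+\beta$, such that
\[
E=\{(x,z):\,x\in D,\ |z|<u(x)\}.
\]
\end{proposition}
\begin{proof}
Let $\Sigma:=\partial E\cap\{z>0\}$. By Theorem \ref{Wente}, $\nu_z\ge0$ on $\Sigma$. The vertical component of the identity
$\Delta_\Sigma\nu+(\kappa_1^2+\kappa_2^2)\nu=\nabla_\Sigma(\kappa_1+\kappa_2)$ reads, by \eqref{Drop},
\[
\Delta_\Sigma\nu_z+\big(\kappa_1^2+\kappa_2^2+2\alpha\scal{(x,0)}{\nu}\big)\nu_z=0.
\]
Each component of $\Sigma$ has a highest point, where $\nu_z=1$. Hence $\nu_z>0$ on $\Sigma$ by the strong maximum principle.

It follows that an upward half-line $\{x\}\times(0,\infty)$ leaves $E$ transversally whenever it meets $\Sigma$, and so it meets $\Sigma$ at most once. Let $D$ be the set of those $x$ for which it does, and let $u(x)$ be the height of the intersection. By the implicit function theorem, $D$ is open and $u$ is smooth, and \eqref{Drop} becomes $\M u=\alpha|x|^2+\beta$. If $x_k\in D$ tend to $x\in\partial D$, then $u(x_k)\to0$, since a positive limit point $z$ would give $(x,z)\in\Sigma$. By symmetry, the stated description of $E$ holds outside $\Pi$. It holds on $\Pi$ as well, because $E$ is the interior of $\overline E$.
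\end{proof}

\noindent{\bf Tangent spheres.} Given a function $v\ge0$ on a subset of $\R^n$, we set
\[
S_v(x):=\tfrac12\big(|x|^2+v(x)^2\big).
\]
Where $v$ is positive and of class $C^2$, we also define
\begin{equation}\label{Defs}
\begin{gathered}
W:=\sqrt{1+|\nabla v|^2},\qquad c:=\nabla S_v=x+v\nabla v,\qquad y:=x-c,\qquad r:=vW,\\
A:=I-\frac{\nabla v\otimes\nabla v}{W^2}=I-\frac{y\otimes y}{r^2}.
\end{gathered}
\end{equation}
The normal line to the graph at $(x,v(x))$ meets $\Pi$ at $(c,0)$, and $r=v/\nu_z$ is the distance between these two points. Thus $(c,0)$ and $r$ are the center and the radius of the tangent sphere centered on $\Pi$. Expanding the squares we find
\begin{equation}\label{Radius}
r^2=|y|^2+v^2=2\big(S_v-\scal{c}{x}\big)+|c|^2
\end{equation}
and, with $c$ and $r$ evaluated at $x$,
\begin{equation}\label{Support}
2\big(S_v(p)-S_v(x)-\scal{c}{p-x}\big)=|p-c|^2+v(p)^2-r^2\quad\mbox{for every }p.
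\end{equation}

The first and second fundamental forms of the graph are $g=I+\nabla v\otimes\nabla v$ and $\mathrm{II}=-D^2v/W$. The matrix $A=g^{-1}$ is positive definite, and $\M v=\tr(A\,\mathrm{II})$. Differentiating $c$ we get
\begin{equation}\label{Hess}
D^2S_v=g-r\,\mathrm{II},
\end{equation}
and therefore
\begin{equation}\label{Trace}
\tr\big(A\,D^2S_v\big)=n-r\,\M v.
\end{equation}

\section{Three preliminary lemmas}\label{Sec3}
The first lemma is the core of the paper. It does not involve any equation.

\begin{lemma}\label{ThreePoint}
Let $x_0\neq x_1$ be points of $\R^n$, let $\theta\in(0,1)$, and set $x_\theta:=(1-\theta)x_0+\theta x_1$. For $i\in\{0,1,\theta\}$, let $v_i$ be a positive $C^2$ function defined near $x_i$. Suppose that
\[
\Phi(p_0,p_1,t):=(1-t)S_{v_0}(p_0)+tS_{v_1}(p_1)-S_{v_\theta}\big((1-t)p_0+tp_1\big)
\]
vanishes at $(x_0,x_1,\theta)$ and is nonnegative in a neighborhood of that point. Then
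\[
\M v_\theta(x_\theta)\ge(1-\theta)\M v_0(x_0)+\theta\M v_1(x_1).
\]
\end{lemma}
\begin{proof}
Write $S_i:=S_{v_i}$ and $e:=x_1-x_0$, and denote by $c_i,y_i,r_i,A_i$ the quantities \eqref{Defs} for $v_i$ at $x_i$. The derivatives of $\Phi$ in $p_0$ and $p_1$ vanish at $(x_0,x_1,\theta)$, which gives
\[
c_0=c_1=c_\theta=:c.
\]
The derivative in $t$ gives $S_1(x_1)-S_0(x_0)=\scal{c}{e}$. Together with $\Phi(x_0,x_1,\theta)=0$, this shows that the three numbers $S_i(x_i)-\scal{c}{x_i}$ have a common value $b$. By \eqref{Radius},
\[
r_0=r_1=r_\theta=:r.
\]

We pass to the second order conditions. The function $\Phi$ does not change if we replace each $S_i(p)$ by $S_i(p)-\scal{c}{p}-b$, which vanishes at $x_i$ together with its gradient. Let $K_i:=D^2S_i(x_i)$, and let $\xi_0,\xi_1,\xi_\theta\in\R^n$ differ from one another by multiples of $e$. Then $\xi_\theta=(1-\theta)\xi_0+\theta\xi_1+\tau e$ for some $\tau\in\R$. Along the curve
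\[
p_0=x_0+s\xi_0,\qquad p_1=x_1+s\xi_1,\qquad t=\theta+s\tau
\]
we have $(1-t)p_0+tp_1=x_\theta+s\xi_\theta+O(s^2)$. Dividing the inequality $\Phi\ge0$ by $s^2$ and letting $s\to0$, we obtain
\begin{equation}\label{Second}
\scal{K_\theta\xi_\theta}{\xi_\theta}\le(1-\theta)\scal{K_0\xi_0}{\xi_0}+\theta\scal{K_1\xi_1}{\xi_1}.
\end{equation}

Choose orthonormal coordinates whose last axis is parallel to $e$. The vectors $y_i=x_i-c$ have the same first $n-1$ components. Hence the matrices $A_i=I-r^{-2}y_i\otimes y_i$ have the same upper left block of size $n-1$. Consider the Cholesky factorizations $A_i=L_iL_i^T$, with $L_i$ lower triangular and with positive diagonal. The first $n-1$ rows of $L_i$ are determined by that block, so they do not depend on $i$. Consequently, for each $j$, the $j$-th columns of $L_0,L_1,L_\theta$ differ by multiples of $e$. Using these columns in \eqref{Second} and summing over $j$, we get
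\[
\tr(A_\theta K_\theta)\le(1-\theta)\tr(A_0K_0)+\theta\tr(A_1K_1).
\]
The conclusion follows from \eqref{Trace}, since $r>0$ is the same at the three points.
\end{proof}

The next lemma is a standard perturbation, which lets us avoid strict convexity assumptions on $F$.

\begin{lemma}\label{Perturb}
Let $u\in C^2(D)$, let $N\subset D$ and $Q\subset\R^n$ be compact, and let $\delta>0$. There exists $\psi\in C^\infty(\R^n)$ such that
\[
0\le\psi\le\delta/2\quad\mbox{in }Q\qquad\mbox{and}\qquad\M(u+\psi)<\M u\quad\mbox{in }N.
\]
\end{lemma}
\begin{proof}
Fix a unit vector $e$ and let $\varphi(x):=\exp(k\scal{x}{e})$. Since $\M u=-\tr(A\,D^2u)/W$, we have
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\M(u+\varepsilon\varphi)=-\Big(k^2\,\frac{\scal{Ae}{e}}{W}+k\,q\Big)\varphi,
\]
where $q$ is continuous in $D$ and independent of $k$. As $\scal{Ae}{e}\ge W^{-2}$, we can fix $k$ so large that the right-hand side is negative in $N$. The remainder in the first order expansion of $\M(u+\varepsilon\varphi)$ is $O(\varepsilon^2)$, uniformly in $N$. Hence $\psi=\varepsilon\varphi$ has both properties when $\varepsilon>0$ is small.
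\end{proof}

The last lemma improves convexity to strict convexity.

\begin{lemma}\label{Strict}
Let $u\in C^4(D)$ be positive and satisfy $\M u=H(x)$, where $D^2H$ is positive definite in $D$. If $D^2S_u$ is positive semidefinite in $D$, then it is positive definite in $D$.
\end{lemma}
\begin{proof}
Let $K:=D^2S_u$. Suppose by contradiction that, for some fixed unit vector $e$, the function $k:=\scal{Ke}{e}\ge0$ vanishes at a point $\bar x\in D$. Then
\begin{equation}\label{Degenerate}
Ke=0,\qquad\nabla k=0,\qquad D^2k\ge0\qquad\mbox{at }\bar x.
\end{equation}
We denote derivatives in the direction $e$ by a subscript. In the whole of $D$ we have
\[
c_e=Ke,\qquad c_{ee}=K_e\,e=\nabla k,\qquad K_{ee}=D^2k,\qquad (r^2)_e=-2\scal{c_e}{y},
\]
where the last identity comes from \eqref{Radius}. Therefore, at $\bar x$,
\[
r_e=r_{ee}=0,\qquad y_e=e,\qquad y_{ee}=0,
\]
and so
\[
A_e=-\frac{e\otimes y+y\otimes e}{r^2},\qquad A_{ee}=-\frac{2\,e\otimes e}{r^2}.
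\]
In particular, $\tr(A_eK_e)=-2\scal{\nabla k}{y}/r^2=0$ and $\tr(A_{ee}K)=-2k/r^2=0$ at $\bar x$. Differentiating \eqref{Trace} twice in the direction $e$, we are left with
\[
\tr(A\,D^2k)=-rH_{ee}<0\quad\mbox{at }\bar x.
\]
This contradicts \eqref{Degenerate}.
\end{proof}

\section{Proofs of Theorems \ref{Main1}, \ref{Main2} and \ref{Main3}}\label{Sec4}
We prove the three theorems in reverse order.

\begin{proof}[$\bullet$ Proof of Theorem \ref{Main3}]
Fix $\lambda>0$ and let $v:=\max\{u-\lambda,0\}$ in $\R^n$. It is enough to prove that $S_v$ is convex, because $S_v\to S_u$ as $\lambda\to0$. The set $N:=\{u\ge\lambda\}$ is a compact subset of $D$. Hence $S_v\in C^1(\R^n)$, and
\begin{equation}\label{Flat}
\nabla S_v(x)=x\quad\mbox{whenever }v(x)=0.
\end{equation}
For $p_0,p_1\in\R^n$ and $t\in[0,1]$, put $p_t:=(1-t)p_0+tp_1$ and
\[
\Gamma(p_0,p_1,t):=\Big((1-t)v(p_0)^2+t\,v(p_1)^2+t(1-t)|p_1-p_0|^2\Big)^{1/2}.
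\]
This is the height over $p_t$ of the arc described in the Introduction. It satisfies
\begin{equation}\label{Chord}
\tfrac12\big(|p_t|^2+\Gamma(p_0,p_1,t)^2\big)=(1-t)S_v(p_0)+tS_v(p_1).
\end{equation}

Suppose by contradiction that $S_v$ is not convex. By \eqref{Chord}, there is a triple for which $\delta:=v(p_t)-\Gamma(p_0,p_1,t)>0$. Let $Q$ be a closed ball containing $D$ and the two points of this triple, and let $\psi$ be given by Lemma \ref{Perturb}. We define
\[
m:=\max_{Q\times Q\times[0,1]}\big\{v(p_t)+\psi(p_t)-\Gamma(p_0,p_1,t)\big\}\ge\delta.
\]
Let $(x_0,x_1,\theta)$ be a maximum point, and set $x_\theta:=(1-\theta)x_0+\theta x_1$ and $e:=x_1-x_0$. Since $\psi\le\delta/2$ in $Q$,
\begin{equation}\label{Above}
v(x_\theta)>\Gamma(x_0,x_1,\theta)\ge(1-\theta)v(x_0)+\theta v(x_1).
\end{equation}
The strict inequality forces $e\neq0$ and $\theta\in(0,1)$. In particular, $\Gamma(x_0,x_1,\theta)$ and $v(x_\theta)$ are positive.

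We claim that
\begin{equation}\label{Ends}
v(x_0)>0\qquad\mbox{and}\qquad v(x_1)>0.
\end{equation}
For $s\in[0,\theta)$, the triple $\big(x_0+se,\,x_1,\,\frac{\theta-s}{1-s}\big)$ belongs to $Q\times Q\times[0,1]$ and has the same intermediate point $x_\theta$. By maximality, $\Gamma$ is smallest along this family at $s=0$. In view of \eqref{Chord}, the same is true of
\[
C(s):=\frac{1-\theta}{1-s}\,S_v(x_0+se)+\frac{\theta-s}{1-s}\,S_v(x_1).
\]
Thus
\[
0\le C'(0)=-(1-\theta)\Big(S_v(x_1)-S_v(x_0)-\scal{\nabla S_v(x_0)}{e}\Big).
\]
If $v(x_0)=0$, then by \eqref{Flat} the last bracket equals $\frac12\big(|e|^2+v(x_1)^2\big)>0$, which is impossible. The argument for $x_1$ is the same, and \eqref{Ends} is proved.

Consequently, $x_0,x_1,x_\theta$ all lie in the open set $\{u>\lambda\}\subset Q$, where $v=u-\lambda$ is of class $C^2$. Let $w:=v+\psi-m$. By the definition of $m$,
\[
w(x_\theta)=\Gamma(x_0,x_1,\theta)>0\qquad\mbox{and}\qquad 0<w(p_t)\le\Gamma(p_0,p_1,t)
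\]
for all triples close to $(x_0,x_1,\theta)$. Squaring and using \eqref{Chord}, we see that Lemma \ref{ThreePoint} applies with $v_0=v_1=v$ and $v_\theta=w$. Since $\M$ is invariant under the addition of constants, we obtain
\[
\begin{aligned}
\M(u+\psi)(x_\theta)&\ge(1-\theta)F(x_0,u(x_0))+\theta F(x_1,u(x_1))\\
&\ge F\big(x_\theta,(1-\theta)u(x_0)+\theta u(x_1)\big)\\
&\ge F(x_\theta,u(x_\theta))=\M u(x_\theta).
\end{aligned}
\]
Here the second inequality is the convexity of $F$, and the third one follows from its monotonicity and from \eqref{Above}. As $x_\theta\in N$, this contradicts the choice of $\psi$.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{Main2}]
Let $D$ and $u$ be as in Proposition \ref{Graph}, with $u=0$ outside $D$. By Theorem \ref{Main3}, $S_u$ is convex in $\R^2$. Since $\alpha>0$, Lemma \ref{Strict} shows that $D^2S_u$ is positive definite in $D$. By \eqref{Hess}, this means that $r\kappa_i<1$ for $i=1,2$. As $r=z/\nu_z$, we have proved \eqref{Curv}.

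Now let $X=(x,u(x))$, so that $B_X$ has center $(c,0)$ and radius $r$, both evaluated at $x$. The function $S_u$ is convex and has positive definite Hessian at $x$, so it lies strictly above its tangent plane at $x$ at every other point. By \eqref{Support},
\[
u(p)^2>r^2-|p-c|^2\quad\mbox{for every }p\in\R^2\setminus\{x\}.
\]
Hence every $(p,\zeta)\in\overline{B_X}$ with $p\ne x$ satisfies $|\zeta|<u(p)$, that is, it belongs to $E$. On the other hand, by \eqref{Radius}, the vertical line through $X$ cuts $B_X$ and $E$ in the same segment $\{x\}\times(-u(x),u(x))$. This gives the stated inclusion. It also shows that the balls $B_X$ cover $E$.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{Main1}]
We keep the notation of the previous proof. Let $x^*\in D$ be a maximum point of $u$, so that $u(x^*)=h$ and $\nabla u(x^*)=0$. The corresponding ball $B^*$ has center $(x^*,0)$ and radius $h$. By Theorem \ref{Main2}, all points of $\overline{B^*}$ except its two poles belong to $E$.

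\smallskip
(i) If $\eta$ is a non-vertical unit vector, the points $(x^*,0)\pm h\eta$ lie in the open set $E$. Hence the width of $E$ in the direction $\eta$ exceeds $2h$.

\smallskip
(ii) The set $E$ contains $B^*$ and a neighborhood of its equator, so $|E|>\frac43\pi h^3$. On the circle $\{|x|=R\}$ we have $u=0$, and thus $2S_u=R^2$. By convexity, $2S_u\le R^2$ in $D$. Equality cannot occur there, because $D^2S_u$ is positive definite in $D$. Therefore $u<\sqrt{R^2-|x|^2}$ in $D$, and $|E|<\frac43\pi R^3$.

\smallskip
(iii) On a closed surface the integral of $(\kappa_1+\kappa_2)\nu$ vanishes. By \eqref{Drop} and the divergence theorem, this gives $\int_Ex\,dX=0$. Together with the symmetry in $\Pi$, it shows that the center of mass is the origin. The moment of inertia about the line spanned by a unit vector $\eta$ is proportional to $\int_E(|X|^2-\scal{X}{\eta}^2)\,dX$, and $\int_Ez\,x\,dX=0$ by symmetry. So it suffices to prove that
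\begin{equation}\label{Inertia}
\int_Ez^2\,dX<\int_E\scal{x}{e}^2\,dX\quad\mbox{for every unit vector }e\in\R^2.
\end{equation}

We restrict $u$ to a line parallel to $e$ that meets $D$, parametrized by $t=\scal{x}{e}$. Let $\mu$ be the measure $u\,dt$ and let $\bar t$ be its barycenter. By the convexity properties of $S_u$, the function $a:=\scal{c}{e}=\partial_tS_u$ is strictly increasing on $\{u>0\}$. Moreover, $u^2=2S_u-|x|^2$ is Lipschitz with compact support, and hence so is $u^3$. Its derivative equals $3u(a-t)$ on $\{u>0\}$ and vanishes almost everywhere else. It follows that $\int(a-t)\,d\mu=0$, so that the $\mu$-mean of $a$ is $\bar t$. Integrating by parts,
\[
\frac13\int u^3\,dt=\int(t-\bar t)(t-a)\,d\mu=\int(t-\bar t)^2\,d\mu-\int(t-\bar t)(a-\bar t)\,d\mu.
\]
The last integral equals
\[
\frac1{2\mu(\R)}\iint(t-s)\big(a(t)-a(s)\big)\,d\mu(t)\,d\mu(s)>0.
\]
Thus $\frac13\int u^3\,dt<\int t^2u\,dt$. Multiplying by $2$ and integrating over all such lines, we get \eqref{Inertia}.

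\smallskip
(iv) The closed disc with center $x^*$ and radius $h$ is contained in $D$. For $s\in(0,h]$, we integrate the equation $\M u=\alpha|x|^2+\beta$ over the concentric disc of radius $s$. Since $|\nabla u|<W$, the divergence theorem yields
\[
|P(s)|<1,\qquad\mbox{where}\quad P(s):=\frac\alpha4\,s^3+\frac{\alpha|x^*|^2+\beta}{2}\,s.
\]
Hence $\frac3{16}\alpha h^3=P(h)-2P(h/2)<3$, and the proof is complete.
\end{proof}

\section{Drops resting on a plane}\label{Sec5}
Theorem \ref{Main3} imposes no condition on the angle at which the graph meets $\Pi$. It therefore applies to every positive graph of constant mean curvature with zero boundary values. It also applies to a heavy drop that wets a region $D$ of a spinning horizontal plate, provided its free surface is a graph. In that case
\[
F(x,z)=\alpha|x|^2+\beta-\gamma z,\qquad\alpha,\gamma\ge0.
\]
In all these situations we obtain estimates that depend neither on $F$ nor on the regularity of $\partial D$.

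\begin{proposition}\label{Sessile}
Let $D$, $F$ and $u$ be as in Theorem \ref{Main3}. Let $d(x):=\operatorname{dist}(x,\partial D)$, let $\ell:=\max_D d$ be the inradius of $D$, and let $\kappa_1,\dots,\kappa_n$ be the principal curvatures of the graph of $u$. Then, in $D$,
\[
\kappa_i\le\frac{\nu_z}{u},\qquad\sqrt{1+|\nabla u|^2}\le\frac{\ell}{u},\qquad u^2\le d\,(2\ell-d).
\]
In particular $\max_Du\le\ell$. All these inequalities are equalities for a hemisphere.
\end{proposition}
\begin{proof}
The first inequality follows from \eqref{Hess} and the convexity of $S_u$. Fix $x\in D$. By convexity and \eqref{Support}, $u(p)^2\ge r^2-|p-c|^2$ for every $p\in\R^n$. Hence the open ball of $\R^n$ with center $c$ and radius $r$ is contained in $D$. This gives $r\le\ell$, which is the second inequality. It also gives $0<s\le d(x)\le\ell$, where $s:=r-|x-c|$. Since $s\mapsto s(2\ell-s)$ is increasing on $[0,\ell]$, we conclude from \eqref{Radius} that
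\[
u(x)^2=s(2r-s)\le s(2\ell-s)\le d(x)\big(2\ell-d(x)\big).
\]
For $u=\sqrt{\ell^2-|x|^2}$ we have $\kappa_i=1/\ell$, $r=\ell$ and $d=\ell-|x|$, so equality holds throughout.
\end{proof}

When $F$ is a positive constant, summing the first inequality over $i$ gives $Fu\le n\nu_z$. This contains Serrin's bound $u\le n/F$.

\begin{remark}\label{Sharp}
The classical axially symmetric solutions, see \cite{Ch} and \cite[Section 4]{Lo}, show that our results are sharp. For $s\in(-\frac12,1)$, the function $f_s(t):=(1-s)t+st^3$ increases from $0$ to $1$ on $[0,1]$, and $f_s'(1)>0$. In the unit disc,
\[
u_s(x):=\int_{|x|}^1\frac{f_s(t)}{\sqrt{1-f_s(t)^2}}\,dt\qquad\mbox{solves}\qquad\M u_s=4s|x|^2+2(1-s).
\]
The graphs of $\pm u_s$ form a smooth closed surface with $R=1$ and $h=u_s(0)$, which is the unit sphere for $s=0$. As $s\to0^+$ we have $h\to1$, so no constant factor can be gained in Theorem \ref{Main1} (i) and (ii). For $s<0$ we have $f_s(t)>t$ on $(0,1)$, and so $h>R$. Hence the assumption $\alpha>0$ in Theorem \ref{Main1} and the convexity of $F$ in Theorem \ref{Main3} cannot be dropped.
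\end{remark}

\begin{remark}
The same question can be asked for a homogeneous liquid held together by its own gravitation. The equilibrium condition then contains the Newtonian potential of $E$, which is not a prescribed convex function of $x$. Theorem \ref{Main3} does not apply to that problem, and we make no claim about it here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, {\it Convex viscosity solutions and state constraints}, J. Math. Pures Appl. {\bf 76} (1997), 265--288.

\bibitem{ABP} F. Ancilotto, M. Barranco and M. Pi, {\it Spinning superfluid helium-4 nanodroplets}, arXiv:1711.03750.

\bibitem{An} B. Andrews, {\it Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. {\bf 16} (2012), 1413--1418.

\bibitem{BS} R. A. Brown and L. E. Scriven, {\it The shape and stability of rotating liquid drops}, Proc. Roy. Soc. London Ser. A {\bf 371} (1980), 331--357.

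\bibitem{CF} L. A. Caffarelli and A. Friedman, {\it Convexity of solutions of semilinear elliptic equations}, Duke Math. J. {\bf 52} (1985), 431--456.

\bibitem{Ch} S. Chandrasekhar, {\it The stability of a rotating liquid drop}, Proc. Roy. Soc. London Ser. A {\bf 286} (1965), 1--26.

\bibitem{Gu} R. Gulliver, {\it Tori of prescribed mean curvature and the rotating drop}, Ast\'erisque {\bf 118} (1984), 167--179.

\bibitem{GS1} B. Gustafsson and M. Sakai, {\it Sharp estimates of the curvature of some free boundaries in two dimensions}, Ann. Acad. Sci. Fenn. Math. {\bf 28} (2003), 123--142.

\bibitem{GS2} B. Gustafsson and M. Sakai, {\it On the curvature of some free boundaries in higher dimensions}, arXiv:1112.4673.

\bibitem{Ka} N. Kapouleas, {\it Slowly rotating drops}, Comm. Math. Phys. {\bf 129} (1990), 139--159.

\bibitem{Ko} N. J. Korevaar, {\it Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. {\bf 32} (1983), 603--614.

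\bibitem{Lo} R. L\'opez, {\it Stationary rotating surfaces in Euclidean space}, Calc. Var. Partial Differential Equations {\bf 39} (2010), 333--359; arXiv:0809.3818.

\bibitem{Se} J. Serrin, {\it On surfaces of constant mean curvature which span a given space curve}, Math. Z. {\bf 112} (1969), 77--88.

\bibitem{We} H. C. Wente, {\it The symmetry of rotating fluid bodies}, Manuscripta Math. {\bf 39} (1982), 287--296.

\end{thebibliography}

\end{document}
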